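\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath, amssymb, mathtools, hyperref}

\def\C{{\mathbb C}}
\def\Hy{{\mathbb H}}
\def\PP{{\mathbb P}}
\def\R{{\mathbb R}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\SU{\mathrm{SU}}
\def\diag{\mathrm{diag}}
\def\Tr{\mathrm{Tr}}

\theoremstyle{plain}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{re}[thry]{Remark}
\newtheorem{co}[thry]{Corollary}
\newtheorem{dt}[thry]{Definition}
\newtheorem{lm}[thry]{Lemma}

\begin{document}

\title[Embedded Bryant surfaces with reducible holonomy]{A classification of embedded Bryant surfaces with reducible holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Bryant's correspondence, a surface of constant mean curvature one (CMC-1) in a hyperbolic 3-manifold $\Gamma\backslash\Hy^3$ lifts locally to a null holomorphic curve in $\Gamma\backslash\SL(2,\C)$. The obstruction to a global lift, called a simple Weierstrass representation, is the holonomy of a flat $\SU(2)$-connection.

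We prove that a properly embedded CMC-1 surface in $\Hy^3$ whose holonomy is reducible is a horosphere or a catenoid cousin. No assumption is made on the topology, the curvature or the ends, and Alexandrov embeddings are allowed. This contains the uniqueness theorems of Collin, Hauswirth and Rosenberg for planes and annuli.

It follows that a closed embedded CMC-1 surface in a compact hyperbolic 3-manifold has irreducible holonomy, so never admits a simple Weierstrass representation. This answers negatively a question of Biswas, Dumitrescu, Heller and Heller, in the form stated by Teleman. On the other hand, we construct closed immersed CMC-1 surfaces with a simple Weierstrass representation in complete, non-compact hyperbolic 3-manifolds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

All surfaces in this article are connected unless otherwise stated. A holomorphic map $F$ from a Riemann surface to $\SL(2,\C)$ is called null if $\det(F^{-1}dF)=0$. Denote by
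$$\pi:\SL(2,\C)\to\Hy^3=\SL(2,\C)/\SU(2)$$
the quotient map. Our starting point is the representation theorem of Bryant \cite[Theorem A]{Br}:

\begin{thry}\label{Bryant}
The projection $\pi\circ F$ of a null holomorphic immersion $F$ is a conformal CMC-1 immersion. Every CMC-1 immersion of a simply connected surface in $\Hy^3$ is obtained in this way, and it determines $F$ up to right multiplication by a constant element of $\SU(2)$.
\end{thry}

Let $\Gamma\subset\SL(2,\C)$ be a discrete subgroup acting freely on $\Hy^3$, and let $\varphi:Y\to M_\Gamma\coloneqq\Gamma\backslash\Hy^3$ be a CMC-1 immersion. The local holomorphic lifts of $\varphi$ to $\Gamma\backslash\SL(2,\C)$ are the parallel sections of a flat connection on a principal $\SU(2)$-bundle over $Y$ (see \cite[section 4]{Te}). Its holonomy
$$\chi:\pi_1(Y)\to\SU(2)$$
will be called the holonomy of $\varphi$. It is trivial precisely when $\varphi$ has a global holomorphic lift, which in \cite{BDHH}, \cite{Te} is called a \emph{simple Weierstrass representation}.

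Biswas, Dumitrescu, Heller and Heller \cite{BDHH} found the first holomorphic curves of genus at least two in compact quotients $\Gamma\backslash\SL(2,\C)$. Lin and Markovi\'c \cite{LM} have since shown that every compact quotient contains one. Following \cite[section 6.1]{BDHH}, Teleman \cite[section 5.3]{Te} asks whether such a curve can be a simple Weierstrass representation of an embedded CMC-1 surface in $M_\Gamma$.

The preimage of such a surface in $\Hy^3$ is properly embedded, but its components have infinite topology. So one is led to ask which properly embedded CMC-1 surfaces in $\Hy^3$ have trivial, or more generally reducible, holonomy. The holonomy is automatically reducible when $\pi_1(Y)$ is abelian. In this case the answer is a theorem of Collin, Hauswirth and Rosenberg \cite{CHR}, obtained from their analysis of annular ends:

\begin{thry}\label{CHR}
A properly embedded CMC-1 surface in $\Hy^3$ is a horosphere if it is simply connected, and a catenoid cousin if it is an annulus.
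\end{thry}

Our purpose is to give the answer for arbitrary topology.

\begin{thry}\label{main-intro}
A properly embedded CMC-1 surface in $\Hy^3$ has reducible holonomy if and only if it is a horosphere or a catenoid cousin. It has a simple Weierstrass representation if and only if it is a horosphere.
\end{thry}

The surface may have infinite genus, uncountably many ends and unbounded curvature. The full statement (Theorem \ref{main}) applies to Alexandrov embeddings. Its proof does not use Theorem \ref{CHR}. For closed surfaces we obtain:

\begin{thry}\label{closed-intro}
\begin{enumerate}
\item A closed, embedded or Alexandrov embedded, CMC-1 surface in a compact manifold $M_\Gamma$ has irreducible holonomy. So does a closed embedded CMC-1 surface of genus at least two in an arbitrary $M_\Gamma$. In particular these surfaces have no simple Weierstrass representation.
\item There exist a non-compact manifold $M_\Gamma$ and a closed immersed CMC-1 surface of genus at least two in $M_\Gamma$ which has a simple Weierstrass representation.
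\end{enumerate}
\end{thry}

The first statement answers the question above. The second shows that the obstruction comes from embeddedness. We do not decide whether immersed examples exist with $M_\Gamma$ compact.

Reducible CMC-1 surfaces come in one-parameter families $(\varphi_t)_{t\in\R}$. This was discovered by Umehara and Yamada \cite[Theorem 3.3]{UY} (see also \cite{RUY}). The family is the counterpart of the deformation introduced by L\'opez and Ros \cite{LR} for minimal surfaces with vertical flux. The strategy of showing that embeddedness survives such a deformation is due to these authors. It was developed in \cite{PR} and, for Alexandrov embeddings, in \cite{Ro}. These arguments rely on compactness or on a description of the ends, and neither is available here.

We replace them by an a priori estimate. The velocity field of the deformation is Lipschitz for the inner distance of the mean convex side, with a constant which does not depend on the surface (Proposition \ref{Lip}). The proof is a maximum principle for a function of two points, a technique familiar from \cite{An}, \cite{Bre}. The two tangent planes are coupled by a reflection, as in \cite{Ne}. The positivity of the mean curvature is essential. Indeed, Scherk's doubly periodic minimal surfaces have vertical flux and violate the analogous Euclidean estimate.

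The estimate allows us to let $t\to\pm\infty$. The limits of $\varphi_t$ are two meromorphic functions $a$, $b$ with values in the sphere at infinity. We show that they are injective unless one of them is constant, and then that they differ by a M\"obius transformation. This determines the surface.

We also mention that a simple Weierstrass representation yields harmonic spinors on $Y$. The case of closed surfaces with trivial holonomy is therefore related to the eigenvalue estimate of Hijazi, Montiel and Rold\'an \cite{HMR}. We will not use spinors.

The plan is the following. Section \ref{prelim} fixes the notations. In section \ref{deformation} we prove the Lipschitz estimate and deduce that the deformation preserves Alexandrov embeddedness. Section \ref{main-section} contains the main theorem, its corollaries and its proof. Closed surfaces are treated in section \ref{closed-section}.

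\section{Preliminaries and notations}\label{prelim}

\subsection{The holonomy of a CMC-1 immersion}\label{holonomy-section}

Endow the space of Hermitian $2\times2$ matrices with the Lorentzian form $\langle x,x\rangle=-\det x$. We identify $\Hy^3$ with the set of positive matrices of determinant $1$, so that $\pi(F)=FF^*$ and the sphere at infinity is $\PP^1=\PP(\C^2)$. The coordinates $(z,h)\in\C\times(0,\infty)$ of the upper half-space model are given by
\begin{equation}\label{half-space}
z=x_{12}/x_{22},\qquad h=1/x_{22}.
\end{equation}

Let $\varphi:Y\to M_\Gamma$ be a CMC-1 immersion. Its mean curvature vector field is a unit normal field, denoted by $\nu$. We identify $T_pY$ with its image under $\varphi_*$, and we endow $Y$ with the complex structure given by Theorem \ref{Bryant}. On the universal cover $\tilde Y$ there is a null holomorphic immersion $F:\tilde Y\to\SL(2,\C)$ such that $FF^*$ lifts $\varphi$. It satisfies
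\begin{equation}\label{equivariance}
F\circ\gamma=\rho(\gamma)\,F\,\chi(\gamma)^{-1}\qquad\forall\gamma\in\pi_1(Y),
\end{equation}
where $\rho:\pi_1(Y)\to\Gamma$ is induced by $\varphi$ and $\chi$ is the holonomy. We put
$$\hat Y\coloneqq\tilde Y/\ker\rho .$$
The map $FF^*$ descends to an immersion $\hat\varphi:\hat Y\to\Hy^3$ with holonomy $\chi|_{\ker\rho}$. For $M_\Gamma=\Hy^3$ we have $\hat Y=Y$.

\begin{dt}
The lift $F$ will be called adapted if $\chi$ takes values in the subgroup of diagonal matrices.
\end{dt}

An adapted lift exists if and only if $\chi$ is reducible. If $\chi$ takes values in $\{\pm I\}$, every lift is adapted.

The \emph{catenoid cousins} \cite{Br} are the complete CMC-1 immersions $\C^*\to\Hy^3$ which are surfaces of revolution, the rotations acting on $\C^*$ in the standard way.

\begin{re}\label{torus}
Suppose that $Y$ is compact and that $\hat Y$ is biholomorphic to $\C$ or $\C^*$. Then $Y$ is a torus, $\hat\varphi$ parametrises a horosphere, and $M_\Gamma$ is not compact.
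\end{re}

\begin{proof}
The universal cover of $Y$ is $\C$, so $Y$ is a torus. Its Gauss curvature is $-\frac14(\kappa_1-\kappa_2)^2$, where $\kappa_i$ are the principal curvatures. By the Gauss--Bonnet theorem $Y$ is totally umbilic, so $\hat\varphi$ parametrises a horosphere. The group $\rho(\pi_1(Y))$ acts cocompactly on this horosphere, so it contains parabolic elements. A cocompact group $\Gamma$ has no such elements.
\end{proof}

\subsection{Proper Alexandrov embeddings}

\begin{dt}\label{Alex}
A CMC-1 immersion $\varphi:Y\to M_\Gamma$ is a proper Alexandrov embedding if $Y$ is the boundary of a connected topological 3-manifold $N$, and $\varphi$ extends to a continuous map $\Phi:N\to M_\Gamma$ such that:
\begin{enumerate}
\item $\Phi$ is proper and locally injective.
\item Near every point of $Y$, $\Phi$ sends $N$ to the side towards which $\nu$ points.
\end{enumerate}
\end{dt}

By invariance of domain, $\Phi$ identifies a neighbourhood of an interior point with an open set of $M_\Gamma$. It identifies a neighbourhood of a boundary point with one side of a smooth surface. In this way $N$ becomes a hyperbolic manifold with smooth boundary, of mean curvature $1$ for the inner normal. Its length metric $d_N$ is complete because $\Phi$ is proper. For the same reason the metric induced on $Y$ is complete.

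A properly embedded surface separates $\Hy^3$ into two components. Therefore a proper CMC-1 embedding in $\Hy^3$ is a proper Alexandrov embedding.

A \emph{chord} will be a path in $N$ with end points in $Y$ whose image under $\Phi$ is a geodesic of positive length.

\section{The deformation associated with a reducible holonomy}\label{deformation}

\subsection{The vector field \texorpdfstring{$\xi$}{xi}. First properties}

Let $\varphi:Y\to M_\Gamma$ be a CMC-1 immersion with an adapted lift $F$. For $t\in\R$ the map
$$F_t\coloneqq F\,\diag(e^{t/2},e^{-t/2})$$
is again a null holomorphic immersion satisfying (\ref{equivariance}). So $F_tF_t^*$ descends to CMC-1 immersions
$$\varphi_t:Y\to M_\Gamma,\qquad\hat\varphi_t:\hat Y\to\Hy^3 ,$$
and $(\varphi_t)_{t'}=\varphi_{t+t'}$. Similarly, $F\,\diag(1,-1)F^*$ descends to a unit vector field $\xi$ along $\varphi$. The identity $F_tF_t^*=\cosh t\; FF^*+\sinh t\;F\,\diag(1,-1)F^*$ shows that
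\begin{equation}\label{exp}
\varphi_t(p)=\exp_{\varphi(p)}(t\,\xi(p)).
\end{equation}

Let $\nabla$ be the pull-back of the Levi-Civita connection. The point of the next lemma is that the second fundamental form does not appear in it.

\begin{lm}\label{xi-lemma}
For every tangent vector $v$ of $Y$ one has
\begin{equation}\label{xi-eq}
\nabla_v\xi=\langle\xi,v\rangle\nu-\langle\xi,\nu\rangle v=(v\times\nu)\times\xi,\qquad
\Tr\,\nabla^2\xi=-\xi-\langle\xi,\nu\rangle\nu .
\end{equation}
\end{lm}

\begin{proof}
Locally $\varphi=FF^*$ and $\xi=F\sigma F^*$, with $\sigma$ constant, Hermitian and trace free. We may replace $(F,\sigma)$ by $(gFk,k^{-1}\sigma k)$ with $g\in\SL(2,\C)$, $k\in\SU(2)$. So we may assume that at the given point, in a suitable holomorphic coordinate $\zeta$,
$$F=I,\qquad \frac{dF}{d\zeta}=E\coloneqq\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$
At this point $d\varphi=E\,d\zeta+E^*d\bar\zeta$ and the induced metric is $|d\zeta|^2$. From $2\varphi+2\nu=\Delta\varphi=4EE^*$ we get $\nu=\diag(1,-1)$. Multiplying matrices gives
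\begin{align*}
d\xi(v)&=E\sigma\,d\zeta(v)+\sigma E^*d\bar\zeta(v)=\langle\xi,v\rangle(\varphi+\nu)-\langle\xi,\nu\rangle v,\\
\Delta\xi&=4E\sigma E^*=-2\langle\xi,\nu\rangle(\varphi+\nu).
\end{align*}
Since $\nabla_v\xi=d\xi(v)-\langle\xi,v\rangle\varphi$, the first formula follows. Differentiating again, $\Tr\,\nabla^2\xi$ is the component tangent to $\Hy^3$ of $\Delta\xi-\sum_i\langle\xi,v_i\rangle v_i$, where $(v_1,v_2)$ is an orthonormal basis of the tangent plane. This gives the second formula.
\end{proof}

\subsection{The Lipschitz estimate}

In the rest of this section $M=M_\Gamma$ is either $\Hy^3$ or compact, and $\varphi$ is a proper Alexandrov embedding with an adapted lift. For a chord from $q$ to $p$ we denote by $\ell$ its length, by $\mathcal P$ the parallel transport along it, and we put
$$w\coloneqq\xi(p)-\mathcal P\xi(q).$$
Note that $|w|\leq2$.

\begin{pr}\label{Lip}
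There is a constant $K_0$, depending only on $M$, such that $|w|\leq K_0\,\ell$ for every chord.
\end{pr}

\begin{proof}
Fix $r_0\in(0,1]$ smaller than half the injectivity radius of $M$. The constants denoted by $C$, and those implicit in $O(\cdot)$, depend only on $r_0$. On an open ball $B=B(x_0,r_0)\subset M$ put
$$\eta(x)\coloneqq1-d(x,x_0)^2/r_0^2 .$$
The function $\eta^{-2}$ is strictly convex along geodesics. We regard functions on $B$ also as functions on $\Phi^{-1}(B)$. Define
$$K\coloneqq\sup\frac{|w|}{(\eta(p)^{-2}+\eta(q)^{-2})\,\ell}\,,$$
the supremum being taken over the chords contained in $\Phi^{-1}(B)$.

It suffices to prove that $K\leq C$. Indeed, for a chord with $\ell\leq r_0/2$ we then take $x_0=\varphi(q)$, and for longer chords we use $|w|\leq2$. So suppose that $K>1$.
\vspace{2mm}

\noindent\emph{Step 1. An extremal chord.} The set $\Phi^{-1}(\bar B)$ is compact, and $|\nabla_v\xi|\leq|v|$ by (\ref{xi-eq}). Hence $|w|\leq(1+o(1))\ell$ along any sequence of chords in this set with $\ell\to0$. So the lengths in a maximising sequence are bounded away from $0$. Since $|w|\leq2$, the values of $\eta$ at the end points are bounded away from $0$ as well. Therefore $K$ is finite and is attained by a chord, whose end points we denote from now on by $q$, $p$.

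For $p',q'\in\varphi^{-1}(B)$ define $\ell$ and $w$ using the segment of $B$ from $\varphi(q')$ to $\varphi(p')$, and put
$$L\coloneqq K\eta^{-2},\qquad\Lambda(p',q')\coloneqq L(p')+L(q'),\qquad Z\coloneqq\Lambda\ell-|w| .$$
Then $Z\geq0$ on chords and $Z(p,q)=0$. If $m\in Y$ and $\varphi(m)$ is an interior point of the segment, the triangle inequality and the strict convexity of $L$ give
\begin{equation}\label{superadd}
Z(p',q')>Z(p',m)+Z(m,q').
\end{equation}
It follows that the extremal chord meets $Y$ only at its end points.

We claim that $Z\geq0$ on a full neighbourhood of $(p,q)$ in $Y\times Y$. For $(p',q')$ close to $(p,q)$, lift the corresponding segment to $N$ near the extremal chord, starting from its midpoint. Let $p''$, $q''$ be the first points of $Y$ met in the two directions. They are joined by a chord, so $Z(p'',q'')\geq0$. They tend to $p$, $q$ as $(p',q')\to(p,q)$. Hence $|w|\leq2\ell\leq\Lambda\ell$ for each of the pairs $(p',p'')$, $(q'',q')$. The claim now follows from (\ref{superadd}).

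Thus $Z$ has a local minimum at $(p,q)$. It is smooth there, because $\ell>0$ and $|w|=\Lambda\ell>0$.
\vspace{2mm}

\noindent\emph{Step 2. The first order conditions.} All quantities will now be evaluated at $(p,q)$. Put
$$\eta_0\coloneqq\min(\eta(p),\eta(q)),\qquad\varepsilon\coloneqq|w|/\eta_0\leq2/\eta_0 .$$
At both points we have
\begin{equation}\label{cutoff}
\Lambda\geq K\eta_0^{-2},\qquad|\nabla L|\leq C\Lambda\eta_0^{-1},\qquad|\nabla^2L|\leq C\Lambda\eta_0^{-2},
\end{equation}
the derivatives being taken in $B$. In particular $\ell$, $|w|$ and $\ell\,|\nabla L|$ are $O(\varepsilon)$.

Trivialise the tangent bundle of $B$ by radial parallel transport from $\varphi(q)$, so that all vectors become vectors in $\R^3$. The connection form is $O(\ell)$ at $\varphi(p)$ and vanishes at $\varphi(q)$. Parallel transport along segments becomes a smooth matrix valued function $\mathcal P$ on $B\times B$. It equals $I$ when one of the two arguments is $\varphi(q)$. Hence $\mathcal P=I$ and $d\mathcal P=O(\ell)$ at $(\varphi(p),\varphi(q))$. The derivatives of $\mathcal P$ and of the connection form up to order two are $O(1)$.

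Write $\xi$ for $\xi(p)$, so that $\xi(q)=\xi+O(\varepsilon)$. By (\ref{xi-eq}), for $v\in T_pY$, $v'\in T_qY$ of norm at most $1$,
\begin{equation}\label{dw}
dw(v,v')=(v\times\nu_p-v'\times\nu_q)\times\xi+O(\varepsilon).
\end{equation}
Let $e$ be the unit direction of the chord, from $q$ to $p$, so that $d\ell(v,v')=\langle e,v-v'\rangle$. Put
$$k\coloneqq\xi\times\frac{w}{|w|}\,.$$
The equation $dZ=0$ gives
\begin{equation}\label{first-order}
\Lambda\langle e,v\rangle=\langle v\times\nu_p,k\rangle+O(\varepsilon),\qquad
\Lambda\langle e,v'\rangle=\langle v'\times\nu_q,k\rangle+O(\varepsilon).
\end{equation}
So the projections of $e$ on the two tangent planes have norm at most $C/(\eta_0\Lambda)$. Since the chord lies in $N$, we have $\langle e,\nu_p\rangle\leq0\leq\langle e,\nu_q\rangle$. Therefore
\begin{equation}\label{normals}
|\nu_p+e|+|\nu_q-e|\leq\frac{C}{\eta_0\Lambda}\leq\frac CK .
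\end{equation}
We may assume that the right hand side is at most $\frac12$, because otherwise $K$ is already bounded.

There is then a positive orthonormal basis $(n_1,n_2,n_3)$ of $\R^3$ such that
$$\nu_p=-c\,n_1+s\,n_2,\qquad\nu_q=c\,n_1+s\,n_2,$$
where $c>0$, $c^2+s^2=1$ and $0\leq s\leq\min(\frac12,C/(\eta_0\Lambda))$. We denote the components of $e$, $k$ in this basis by $e_j$, $k_j$. Consider the orthonormal bases of $T_pY$, $T_qY$ given by
$$v_1=n_3,\quad v_2=s\,n_1+c\,n_2;\qquad v_1'=n_3,\quad v_2'=-s\,n_1+c\,n_2 .$$
They satisfy
\begin{equation}\label{cross}
\begin{aligned}
v_1\times\nu_p&=-s\,n_1-c\,n_2,&\qquad v_2\times\nu_p&=n_3,\\
v_1'\times\nu_q&=-s\,n_1+c\,n_2,&\qquad v_2'\times\nu_q&=-n_3 .
\end{aligned}
\end{equation}
Adding the two equations (\ref{first-order}), first for $(v_1,v_1')$ and then for $(v_2,v_2')$, we obtain
\begin{equation}\label{e-components}
\Lambda e_3=-s\,k_1+O(\varepsilon),\qquad\Lambda e_2=O(\varepsilon).
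\end{equation}

\noindent\emph{Step 3. The second order condition.} For a function $f$ defined near $(p,q)$ put
$$\mathcal Lf\coloneqq\sum_{i=1}^2\frac{d^2}{d\tau^2}\Big|_{\tau=0}f\big(\exp_p(\tau v_i),\exp_q(\tau v_i')\big),$$
where $\exp$ is the exponential map of $Y$. We have $\mathcal LZ\geq0$.

On functions of only one of the two variables, $\mathcal L$ is the Laplacian of $Y$. The tension field of $\varphi$ is $2\nu$. Hence Lemma \ref{xi-lemma} gives $\mathcal Lw=O(1)$. Put $w_i\coloneqq dw(v_i,v_i')$. Since $k\perp w$ and $|k|\leq1$, it follows that
\begin{equation}\label{Lw}
\mathcal L|w|\geq\frac1{|w|}\sum_{i=1}^2\langle w_i,k\rangle^2-C .
\end{equation}
By (\ref{dw}) and (\ref{cross}),
$$w_1=-2c\,n_2\times\xi+O(\varepsilon),\qquad w_2=2\,n_3\times\xi+O(\varepsilon).$$
The vector $k'\coloneqq\xi\times k$ has components $k'_j=\langle n_j\times\xi,k\rangle$. It is orthogonal to $k$ and has the same norm, so $k_1^2+k_1'^2\leq|k'|^2$. In other words $k_1^2\leq k_2'^2+k_3'^2$. We infer
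\begin{equation}\label{good}
\sum_{i=1}^2\langle w_i,k\rangle^2\geq2c^2(k_2'^2+k_3'^2)-C\varepsilon^2\geq\tfrac32k_1^2-C\varepsilon^2 .
\end{equation}

Denote by $\bot$ the projection on $e^\bot$. The Hessian of the distance function of $\Hy^3$ in the direction $(v,v')$ is
$$\frac{|v^\bot-v'^\bot|^2}{\sinh\ell}+\tanh(\ell/2)\big(|v^\bot|^2+|v'^\bot|^2\big).$$
The tension field contributes to $\mathcal L\ell$ the term $2\langle e,\nu_p-\nu_q\rangle$, which is at most $-2$ by (\ref{normals}). We have $v_1-v_1'=0$, $v_2-v_2'=2s\,n_1$ and $|n_1^\bot|^2=e_2^2+e_3^2$. Using $\Lambda\ell=|w|\leq2$, and then (\ref{e-components}) and $s\leq\frac12$, we get
\begin{equation}\label{Lell}
\begin{split}
\Lambda\,\mathcal L\ell&\leq-2\Lambda+\frac{4s^2\Lambda^2(e_2^2+e_3^2)}{|w|}+C\\
&\leq-2\Lambda+\frac{\frac12k_1^2+C\varepsilon^2}{|w|}+C .
\end{split}
\end{equation}
Finally, (\ref{cutoff}) and $|d\ell(v_i,v_i')|\leq2s\leq C/(\eta_0\Lambda)$ give
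\begin{equation}\label{rest}
\ell\,\mathcal L\Lambda+2\sum_{i=1}^2d\Lambda(v_i,v_i')\,d\ell(v_i,v_i')\leq C\eta_0^{-2}.
\end{equation}

We now combine (\ref{Lw})--(\ref{rest}). The terms in $k_1^2$ have a non-positive sum, and $\varepsilon^2/|w|\leq2\eta_0^{-2}$. Therefore
$$0\leq\mathcal LZ\leq-2\Lambda+C\eta_0^{-2}\leq(C-2K)\,\eta_0^{-2},$$
which gives the required bound on $K$.
\end{proof}

\subsection{The deformation of the mean convex side}

\begin{pr}\label{all-t}
The immersion $\varphi_t$ is a proper Alexandrov embedding for every $t\in\R$.
\end{pr}

\begin{proof}
Since $(\varphi_t)_{t'}=\varphi_{t+t'}$, it suffices to treat $|t|\leq t_0$, with $t_0>0$ depending only on $M$.

Fix a global orthonormal frame $(E_1,E_2,E_3)$ of $M$ with bounded covariant derivative. On $\Hy^3$ take $h$ times the coordinate frame of the upper half-space. In the compact case use the fact that orientable 3-manifolds are parallelisable. Let $u:Y\to[-1,1]^3$ be the map given by the components of $\xi$ in this frame.

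By Proposition \ref{Lip} there is a constant $K_1$, depending only on $M$, such that $|u(p)-u(q)|\leq K_1\ell$ for every chord. Increasing $K_1$ we also have $|du|\leq K_1/2$ on $Y$. We claim that
\begin{equation}\label{u-Lip}
|u(p)-u(q)|\leq K_1\,d_N(p,q)\qquad\forall p,q\in Y.
\end{equation}
Indeed, consider a shortest path in $N$ from $q$ to $p$. Its intersection with $Y$ is compact, so (\ref{u-Lip}) holds for any two sufficiently close points of this intersection. The closures of the complementary intervals are chords. Hence the path has a finite subdivision by points of $Y$ in which consecutive points are either sufficiently close or joined by a chord. Summing gives (\ref{u-Lip}).

Extend each component of $u$ to a $K_1$-Lipschitz function $N\to[-1,1]$, for instance by truncating $n\mapsto\inf_{p\in Y}(u_j(p)+K_1d_N(n,p))$. Define
$$\Phi_t(n)\coloneqq\mathcal E_t(\Phi(n),u(n)),\quad\hbox{where}\quad\mathcal E_t(x,y)\coloneqq\exp_x\Big(t\sum_jy_jE_j(x)\Big).$$
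By (\ref{exp}), $\Phi_t$ extends $\varphi_t$. It is proper, being at bounded distance from $\Phi$.

For $y\in[-1,1]^3$ and $|t|\leq1$, the differential of $\mathcal E_t$ with respect to $x$ changes lengths by a factor $1+O(|t|)$. Its differential with respect to $y$ is $O(|t|)$. The constants depend only on $M$. So there is $t_0=t_0(M)>0$ such that every point of $N$ has a neighbourhood on which
$$\tfrac12\,d_N(n,n')\leq d(\Phi_t(n),\Phi_t(n'))\leq2\,d_N(n,n')\qquad\hbox{for }|t|\leq t_0 .$$
Thus $\Phi_t$ is locally injective. Near a point of $Y$ it sends $N$ to one side of $\varphi_t$. This side and the mean curvature vector of $\varphi_t$ depend continuously on $t$, so condition (2) of Definition \ref{Alex} is preserved.
\end{proof}

\section{The main theorem}\label{main-section}

\subsection{The statement and its corollaries}

\begin{thry}\label{main}
Let $M_\Gamma$ be either $\Hy^3$ or compact, and let the CMC-1 immersion $\varphi:Y\to M_\Gamma$ be a proper Alexandrov embedding with holonomy $\chi$.
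\begin{enumerate}
\item Suppose that $M_\Gamma=\Hy^3$.
\begin{enumerate}
\item If $\chi$ takes values in $\{\pm I\}$, then $\varphi$ parametrises a horosphere.
\item If $\chi$ is reducible, then $\varphi$ parametrises a horosphere or a catenoid cousin.
\end{enumerate}
\item If $M_\Gamma$ is compact, then $\chi$ is irreducible.
\end{enumerate}
\end{thry}

Horospheres are simply connected and catenoid cousins are annuli, so Theorem \ref{main-intro} follows. Unitary representations of abelian groups are diagonalisable, so we also obtain an extension of Theorem \ref{CHR}:

\begin{co}
A properly Alexandrov embedded CMC-1 surface in $\Hy^3$ is a horosphere if it is simply connected, and a catenoid cousin if it is an annulus.
\end{co}

The role of irreducibility in the next statement is known from \cite{RUY}.

\begin{co}
Let $\varphi:Y\to\Hy^3$ be a properly Alexandrov embedded CMC-1 surface which is neither a horosphere nor a catenoid cousin. Then $\varphi$ is the only conformal CMC-1 immersion of $Y$ with its hyperbolic Gauss map and its Hopf differential.
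\end{co}

\begin{proof}
The hyperbolic Gauss map is not constant, and together with the Hopf differential it determines the form $dF\,F^{-1}$ (see \cite{RUY}). So a second immersion with the same data has a lift $Fg$ with $g\in\SL(2,\C)$ constant. Since $Fgg^*F^*$ descends to $Y$, the positive matrix $gg^*$ commutes with the image of $\chi$. By Theorem \ref{main} and Schur's lemma, $gg^*=I$.
\end{proof}

\subsection{The proof of the main theorem}

We keep the hypotheses of Theorem \ref{main} and suppose that
$$F=\begin{pmatrix}A&B\\C&D\end{pmatrix}$$
is an adapted lift. By (\ref{equivariance}) its columns define holomorphic maps
$$a\coloneqq A/C,\qquad b\coloneqq B/D$$
from $\hat Y$ to $\PP^1$, and $a(p)\neq b(p)$ for every $p$.

By Proposition \ref{all-t}, $\varphi_t$ has an extension $\Phi_t:N\to M_\Gamma$ as in Definition \ref{Alex}. Pulling back the covering $\Hy^3\to M_\Gamma$ by $\Phi_t$, we obtain a complete, possibly disconnected, hyperbolic manifold $\hat N_t$ and a local isometry $\hat\Phi_t:\hat N_t\to\Hy^3$. The whole boundary of $\hat N_t$ has mean curvature $1$ for the inner normal. One of the boundary components is $\hat Y$, and $\hat\Phi_t$ restricts to $\hat\varphi_t$ on it.

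We use the coordinates (\ref{half-space}), in which $\hat\varphi_t$ is given by
\begin{equation}\label{limit}
z=\frac{A\bar C+e^{-2t}B\bar D}{|C|^2+e^{-2t}|D|^2},\qquad h=\frac{e^{-t}}{|C|^2+e^{-2t}|D|^2}\,.
\end{equation}
Thus, away from the poles of $a$, the map $\hat\varphi_t$ converges locally smoothly to $(a,0)$ as $t\to+\infty$.

Let $p\in\hat Y$ be neither a pole nor a critical point of $a$, and put $z_0\coloneqq a(p)$. Choose $r>0$ and a relatively compact neighbourhood $U$ of $p$ which $a$ maps biholomorphically onto the disc $\{|z-z_0|<4r\}$. For large $t$, the surface $\hat\varphi_t(U)$ contains the graph of a positive function $f_t$ on $\{|z-z_0|\leq3r\}$, and $f_t\to0$ in $C^2$. Using a fixed cut-off function to interpolate between $f_t$ and the constant $e^{-t}$, we get positive functions $\tilde f_t$ on $\C$. They agree with $f_t$ for $|z-z_0|\leq2r$ and tend to $0$ in $C^2$. Put
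$$\Omega_t\coloneqq\{(z,h)\,|\ h\geq\tilde f_t(z)\}.$$
The hyperbolic principal curvatures of $\partial\Omega_t$ for the upward normal tend uniformly to $1$. So, for large $t$, the set $\Omega_t$ is convex in $\Hy^3$, and the mean curvature vector of the graph of $f_t$ points upwards.

For $s\leq0$ let $W_s\subset\Hy^3$ be the closed Euclidean half-ball with centre $(z_0,0)$ and radius $re^s$. For $s\geq0$ let $W_s$ be the closed hyperbolic $s$-neighbourhood of $W_0$. The sets $W_s$ are convex, increase continuously with $s$, and exhaust $\Hy^3$. The mean curvature of $\partial W_s$ for the inner normal is $0$ or $\tanh s$, so is \emph{smaller than $1$}.

\begin{lm}\label{section-lemma}
Fix $s_1>0$. For all sufficiently large $t$, the map $\hat\Phi_t$ has a continuous section $\sigma$ over the convex set $V\coloneqq\Omega_t\cap W_{s_1}$ such that:
\begin{enumerate}
\item On $V\cap\partial\Omega_t$, $\sigma$ is the inverse of the parametrisation $\hat\varphi_t$ of the graph of $f_t$.
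\item $\sigma$ maps $V\setminus\partial\Omega_t$ to the interior of $\hat N_t$.
\end{enumerate}
\end{lm}

\begin{proof}
The set $W_{s_1}$ is the part with $h>0$ of a Euclidean ball which meets $\{h=0\}$ in the disc $\{|z-z_0|\leq r\}$. So, for large $t$, the set $W_{s_1}\cap\partial\Omega_t$ lies over $\{|z-z_0|<2r\}$, and $W_0$ meets $\Omega_t$. Fix such a $t$.

The sets $V_s\coloneqq\Omega_t\cap W_s$ are compact and convex. Let $s_0$ be the first value for which $V_s\neq\emptyset$. Then $V_{s_0}\subset\partial\Omega_t$, so a section with properties (1), (2) exists over $V_{s_0}$. Over any $V_s$ such a section is unique, because $\hat\Phi_t$ is locally injective. We show that the interval of those $s\in[s_0,s_1]$ for which it exists is open and closed in $[s_0,s_1]$.

Suppose that $\sigma$ exists over $V_s$. By (1) and (2), for every $x\in V_s$ the map $\hat\Phi_t$ sends a neighbourhood of $\sigma(x)$ homeomorphically onto a neighbourhood of $x$ in $\Omega_t$. By compactness $\sigma$ extends, with the same properties, to a neighbourhood of $V_s$ in $\Omega_t$. This proves openness.

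Suppose now that $s>s_0$ and that $\sigma$ exists over $V_{s'}$ for all $s'<s$. Then it is defined and $1$-Lipschitz on the convex set $\Omega_t\cap\mathrm{int}\,W_s$, which is dense in $V_s$. Since $\hat N_t$ is complete, $\sigma$ extends continuously to $V_s$. Let $x\in\Omega_t\cap\partial W_s$. By comparison of mean curvatures, $W_s$ cannot lie, near $x$, on the mean convex side of a CMC-1 surface passing through $x$. We use this in two ways.

If $x\notin\partial\Omega_t$, it shows that $\sigma(x)\notin\partial\hat N_t$, which is (2). If $x\in\partial\Omega_t$, it shows that $W_s$ is not contained in $\Omega_t$ near $x$. As $x$ is also a limit of points of $\Omega_t\cap\mathrm{int}\,W_s$, it is then a limit of points of $\partial\Omega_t\cap\mathrm{int}\,W_s$. So (1) holds at $x$ by continuity.
\end{proof}

\begin{pr}\label{injective}
Each of the maps $a,b:\hat Y\to\PP^1$ is either constant or injective.
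\end{pr}

\begin{proof}
Replacing the columns $(F_1,F_2)$ of $F$ by $(F_2,-F_1)$ gives another adapted lift, so it suffices to consider $a$. Suppose that $a$ is neither constant nor injective. Since $a$ is open, there are points $p\neq q$, which are neither poles nor critical points, with $a(p)=a(q)\eqqcolon z_0$.

Join $p$ to $q$ by a path avoiding the poles and the critical points. On this path choose points $p_0=p,p_1,\dots,p_n=q$ with neighbourhoods $U_j$ as above, for a common radius $r$, such that
$$p_{j+1}\in U_j,\qquad|a(p_{j+1})-a(p_j)|<r .$$
Put $o\coloneqq(z_0,1)$. Choose $s_1$ so large that the sets $W_{s_1}$ associated with all the points $p_j$ contain $o$. For large $t$, Lemma \ref{section-lemma} gives sections $\sigma_j:V^j\to\hat N_t$ over convex sets containing $o$.

By (\ref{limit}), for large $t$ the point $\hat\varphi_t(p_{j+1})$ belongs to $V^j\cap V^{j+1}$. Both $\sigma_j$ and $\sigma_{j+1}$ send it to $p_{j+1}$. The intersection $V^j\cap V^{j+1}$ is convex, so the two sections agree on it. In particular $\sigma_0(o)=\sigma_n(o)$.

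Now descend from $o$ along the vertical geodesic. The sections $\sigma_0$, $\sigma_n$ lift two initial segments of this geodesic, starting at the same point. Each lift meets $\partial\hat N_t$ exactly at its end point. So the two end points coincide. They are the points of $U_0$ and $U_n$ which correspond to the points over $z_0$ of the two graphs. By (\ref{limit}) they tend to $p$ and $q$ as $t\to+\infty$. Hence $p=q$, a contradiction.
\end{proof}

Let $\Delta\subset\PP^1\times\PP^1$ be the diagonal and put $\mathcal Q\coloneqq(\PP^1\times\PP^1)\setminus\Delta$. Taking the lines spanned by the columns identifies $\mathcal Q$ with the quotient of $\SL(2,\C)$ by the diagonal subgroup. Put $\iota\coloneqq(a,b):\hat Y\to\mathcal Q$.

If $F_0$ is any local holomorphic lift of $\iota$ to $\SL(2,\C)$, then locally $F=F_0\,\diag(e^\psi,e^{-\psi})$ with $\psi$ holomorphic. Writing $F_0^{-1}dF_0=(\omega_{ij})$, the nullity of $F$ becomes
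\begin{equation}\label{null}
(d\psi+\omega_{11})^2=-\omega_{12}\,\omega_{21}.
\end{equation}

\begin{pr}\label{Moebius}
Suppose that $a$ and $b$ are injective. Then $b=\mu\circ a$ for a M\"obius transformation $\mu\neq\mathrm{id}$, and $a$ maps $\hat Y$ biholomorphically onto the complement of the fixed points of $\mu$.
\end{pr}

\begin{proof}
We first prove that $\iota$ is proper. Suppose that $(p_n)$ diverges in $\hat Y$ while $\iota(p_n)$ converges to $x\in\mathcal Q$. Applying an isometry of $\Hy^3$, we may assume that $x\in\C^2$. Choose $\delta>0$ such that $\SL(2,\C)\to\mathcal Q$ has a holomorphic section near the closure of the Euclidean ball $\mathcal B\coloneqq B(x,4\delta)$.

Endow $\iota^{-1}(\mathcal B)$ with the metric $|da|^2+|db|^2$. Its area is finite, because $a$ and $b$ are injective. Let $F_0$ be the composition of $\iota$ with the section. By (\ref{null}), $d\psi$ is bounded for this metric. Hence, for each large $n$, the paths of length at most $2\delta$ starting at $p_n$ have bounded length for the metric induced by $\hat\varphi$. The bound may depend on $n$. The latter metric is complete, so the intrinsic ball of radius $2\delta$ around $p_n$ is relatively compact in $\hat Y$.

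Passing to a subsequence, the intrinsic balls of radius $\delta$ around the points $p_n$ are therefore disjoint. Each has area at least $\pi\delta^2$. Indeed, $\iota$ is a minimal immersion in $\C^2$, so the area $\mathcal A(r)$ of the intrinsic ball of radius $r\leq\delta$ satisfies $2\mathcal A(r)\leq r\mathcal A'(r)$ almost everywhere. This contradicts the finiteness of the area.

Thus $\iota(\hat Y)$ is a closed, smooth, connected complex curve in $\mathcal Q$. Its area in $\PP^1\times\PP^1$ is at most twice the area of $\PP^1$. Bishop's theorem \cite{Bi} states that a pure dimensional analytic subset of finite volume in the complement of an analytic set has analytic closure. So the closure of $\iota(\hat Y)$ is an irreducible compact curve $X\neq\Delta$ with $X\setminus\Delta=\iota(\hat Y)$. Both projections $X\to\PP^1$ have degree one. Hence $X$ is the graph of a M\"obius transformation $\mu$, and the claim follows.
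\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be an adapted lift, and put $\Psi\coloneqq F^{-1}dF$. We have
$$\Psi_{21}=A\,dC-C\,dA,\qquad\Psi_{12}=D\,dB-B\,dD,\qquad\Psi_{11}^2=-\Psi_{12}\Psi_{21}.$$
So $da$ vanishes exactly where $\Psi_{21}$ does. If $a$ is constant, then $\Psi$ is strictly upper triangular, and $F$ takes values in a coset of a unipotent subgroup. Then $\hat\varphi$ takes values in a horosphere. By completeness it is an isometry onto this horosphere, so $\hat Y\simeq\C$. The same holds if $b$ is constant. In the remaining case Propositions \ref{injective} and \ref{Moebius} show that $\hat Y$ is biholomorphic to $\C$ or $\C^*$.
\vspace{1mm}

(2) If $M_\Gamma$ is compact, so is $Y$. By the above and Remark \ref{torus}, there is no adapted lift.
\vspace{1mm}

(1)(a) Every lift is adapted. Fix $p\in\tilde Y$. Since $\Psi$ is nilpotent, we can multiply $F$ on the right by an element of $\SU(2)$ to achieve $\Psi_{21}(p)=0$. Then $a$ has a critical point, so it is not injective. By Proposition \ref{injective} it is constant, and $\varphi$ parametrises a horosphere.
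\vspace{1mm}

(1)(b) If $Y\simeq\C$, we apply (1)(a). Otherwise Proposition \ref{Moebius} applies and $\mu$ has two fixed points. After an isometry of $\Hy^3$ we may assume that $Y=\C^*$, $a(\zeta)=\zeta$ and $b(\zeta)=\mu_0\zeta$ with $\mu_0\in\C\setminus\{0,1\}$. We can take $F_0=\diag(\zeta^{1/2},\zeta^{-1/2})\,g$ with $g\in\SL(2,\C)$ constant. The forms $\omega_{ij}$ are then constant multiples of $d\zeta/\zeta$. By (\ref{null}), $d\psi=\kappa\,d\zeta/\zeta$ for a constant $\kappa$. Absorbing the constant of integration in $g$, we obtain
$$F=\diag(\zeta^{1/2},\zeta^{-1/2})\;g\;\diag(\zeta^{\kappa},\zeta^{-\kappa}).$$
The holonomy is unitary, so $\kappa\in\R$. It follows that $\varphi(e^{i\theta}\zeta)$ is the image of $\varphi(\zeta)$ under the rotation $\diag(e^{i\theta/2},e^{-i\theta/2})$. Therefore $\varphi$ is a catenoid cousin.
\end{proof}

\section{Closed surfaces in the quotients \texorpdfstring{$\Gamma\backslash\Hy^3$}{of hyperbolic space}}\label{closed-section}

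\subsection{Embedded surfaces}

Let now $\Gamma\subset\SL(2,\C)$ be any discrete subgroup acting freely on $\Hy^3$.

\begin{co}\label{quotients}
Let $\varphi:Y\to M_\Gamma$ be a proper CMC-1 embedding. Suppose that the restriction of $\chi$ to the kernel of $\rho:\pi_1(Y)\to\Gamma$ is reducible. Then the components of the preimage of $\varphi(Y)$ in $\Hy^3$ are horospheres or catenoid cousins. If moreover $Y$ is compact, then it is a horospherical torus and $M_\Gamma$ is not compact.
\end{co}

\begin{proof}
The map $\hat\varphi$ is a proper embedding onto a component of the preimage, and its holonomy is $\chi|_{\ker\rho}$. Apply Theorem \ref{main} (1) and Remark \ref{torus}.
\end{proof}

Together with Theorem \ref{main} (2), this proves Theorem \ref{closed-intro} (1).

\subsection{Immersed examples}

We finally prove Theorem \ref{closed-intro} (2). We use the Weierstrass data of Schwarz's triply periodic minimal surface, multiplied by a large real parameter. Reflections were used to control the monodromy of CMC-1 surfaces in \cite{RUY}. The use of oscillation theory to fix the parameter goes back to Klein.

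\begin{pr}\label{example}
There exist a compact Riemann surface $Y$ of genus at least three, a discrete subgroup $\Gamma\subset\SL(2,\C)$ acting freely on $\Hy^3$, and a null holomorphic immersion $Y\to\Gamma\backslash\SL(2,\C)$.
\end{pr}

\begin{proof}
Let $Y_0$ be the compact Riemann surface of genus $3$ defined by $y^2=g^8+14g^4+1$. For $\lambda>0$ the form
$$\Psi\coloneqq\lambda\begin{pmatrix}g&-g^2\\1&-g\end{pmatrix}\frac{dg}{y}$$
is holomorphic, nilpotent and nowhere vanishing. A solution $F:\tilde Y_0\to\SL(2,\C)$ of $dF=F\Psi$ is a null immersion satisfying $F\circ\gamma=\rho(\gamma)F$ for a representation $\rho$ of $\pi_1(Y_0)$.

It suffices to find $\lambda$ for which the image of $\rho$ is discrete. Indeed, by Selberg's lemma this image then has a torsion free subgroup $\Gamma$ of finite index, and we take $Y\coloneqq\tilde Y_0/\rho^{-1}(\Gamma)$.

The real axis, the imaginary axis and the unit circle cut the $g$-sphere into eight octants. The branch points of $g:Y_0\to\PP^1$ are the centres of these octants. So the preimage of an octant is a right-angled hexagon. Put $Q\coloneqq dg^2/y$. The octahedral rotation group acts on the quartic differential $Q^2$ by a character, so its elements of order three preserve $Q^2$. These elements permute the three circles cyclically.

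The involution $(g,y)\mapsto(\bar g,\bar y)$ fixes the preimage of the real axis pointwise and transforms $Q$ into $\bar Q$. By symmetry there are similar involutions for the other two circles. The three involutions commute, because their fixed curves meet orthogonally. They generate a group which acts simply transitively on the eight hexagons. Therefore $\pi_1(Y_0)$ is contained in the group generated by the reflections $s_1,\dots,s_6$ of $\tilde Y_0$ in the consecutive sides of one lifted hexagon.

With the previous notation for the entries of $F$, the functions $Ag+B$ and $Cg+D$ are independent solutions of
\begin{equation}\label{ode}
\frac{d^2u}{dg^2}=\frac{\lambda}{y}\,u .
\end{equation}
Their quotient $G$ is $\rho$-equivariant, and its Schwarzian derivative satisfies $\{G,g\}\,dg^2=-2\lambda Q$. The function $\overline{G\circ s_j}$ satisfies the same equation. Hence $G\circ s_j=r_j\circ G$ for an anti-M\"obius transformation $r_j$. This transformation fixes an arc, so it is the reflection in a plane $\Pi_j\subset\Hy^3$. Consecutive planes are orthogonal, because $G$ is locally biholomorphic at the vertices. It remains to choose $\lambda$ so that $r_1,\dots,r_6$ generate a discrete group.

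Over the unit circle, the substitution $g=e^{i\theta}$, $u=e^{i\theta/2}v$ transforms (\ref{ode}) into one of the two Hill equations
\begin{equation}\label{Hill}
v''+\big(\tfrac14\pm\lambda\,q(\theta)\big)v=0,\qquad q(\theta)\coloneqq(14+2\cos4\theta)^{-1/2},
\end{equation}
where $Q=\mp q\,d\theta^2$. By symmetry the same equations are obtained along the line containing any side of the hexagon. A side corresponds to one period $\pi/2$ of $q$. Consecutive sides are orthogonal, so the signs alternate. Number the sides so that the odd ones carry the sign $+$.

Let $T_\pm\in\SL(2,\R)$ be the monodromy matrix of (\ref{Hill}) over one period. The composition $s_{j-1}s_{j+1}$ translates the line containing the $j$-th side by two periods. So $r_{j-1}r_{j+1}$ is conjugate in $\PSL(2,\C)$ to $T_+^2$ for odd $j$, and to $T_-^2$ for even $j$.

The periodic and the antiperiodic eigenvalues of a regular Sturm--Liouville problem form two sequences tending to $+\infty$ (see \cite[Chapter 8]{CL}). So $\Tr\,T_+$ takes each of the values $2$, $-2$, and hence also $0$, for arbitrarily large $\lambda$. Choose $\lambda$ with $\Tr\,T_+=0$ and $\lambda\min q>\frac14$.

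The first condition gives $T_+^2=-I$. Hence $r_2=r_4=r_6$ is the reflection in a single plane $\Pi$, orthogonal to $\Pi_1$, $\Pi_3$, $\Pi_5$. The second condition makes the equation with the sign $-$ of the form $v''=q_1v$ with $q_1>0$, so $\Tr\,T_->2$. Hence $\Pi_1$, $\Pi_3$, $\Pi_5$ cut $\Pi$ in three geodesics whose mutual distances are positive and equal. None of these geodesics separates the other two, since otherwise one distance would be at least twice another. So they bound a convex region of $\Pi$, and $r_1$, $r_3$, $r_5$ generate a discrete group by Poincar\'e's polygon theorem. The reflection $r_2$ commutes with this group, so the group generated by all the $r_j$ is discrete as well.
\end{proof}

The group $\Gamma$ constructed here preserves the plane $\Pi$, so $M_\Gamma$ is not compact. The projection of the null curve is a closed CMC-1 surface in $M_\Gamma$ with a simple Weierstrass representation. By Corollary \ref{quotients} it is not embedded.

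\end{document}
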